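\documentclass[a4paper,tbtags]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sss}{\mathfrak{s}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\Ass}[1]{$\{$\textbf{#1}$\}$}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ls}{\lesssim}

\begin{document}

\begin{center}
{\Large\textsf{Infinite-dimensional stochastic differential equations\\
for the three-dimensional Coulomb plasma:\\[2pt]
Langevin and Newton dynamics out of equilibrium}}
\end{center}
\begin{center}
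Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{MSC 2020:} Primary 60K35; Secondary 60H10, 82C22, 82D10, 70F45

\noindent\textbf{Keywords:} infinite-dimensional stochastic differential equations, one-component plasma, non-equilibrium dynamics, pathwise uniqueness

\begin{abstract}
The existing theory of infinite-dimensional stochastic differential equations (ISDEs) with Coulomb forces concerns reversible, uniformly elliptic dynamics. We treat the one-component plasma in $\R^3$ with inertia. The pair potential is positive and bounded, and it equals the Coulomb potential outside a ball. Friction and noise are arbitrary and may vanish, so Newton's equations are included. We describe an explicit class of initial states of positive density and prove that, from every state in this class, the ISDE has a global, pathwise unique, strong solution that stays in the class. The class contains periodic states, randomly perturbed lattices, and almost every Poisson configuration with Maxwellian velocities. For Newton's equations, this carries the three-dimensional theorem of Caglioti, Marchioro, and Pulvirenti from short-range forces to the Coulomb force. The long-range part of the force is controlled by an approximate equation of plasma oscillation, which holds at every large scale and far from equilibrium.
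\end{abstract}

\section{Introduction}\label{s:1}

Consider infinitely many equal charges in $\R^3$, placed in a uniform neutralizing background of density $\rho>0$. Their positions $X^i$ and velocities $V^i$ obey the infinite-dimensional stochastic differential equation (ISDE)
\begin{align}\label{:11}
dX^i_t=V^i_t\,dt,\qquad
dV^i_t=\sigma\,dB^i_t-\gamma V^i_t\,dt-\sum_{j\ne i}\nabla\Psi(X^i_t-X^j_t)\,dt\qquad(i\in\N).
\end{align}
Here, $\mathbf B=(B^i)_{i\in\N}$ is a family of independent Brownian motions in $\R^3$, and $\gamma,\sigma\ge0$ are constants. The potential $\Psi$ is bounded, and $\Psi(x)=1/(4\pi|x|)$ for large $|x|$. The series does not converge absolutely. It is summed over balls centered at $X^i_t$, and then the background exerts no force. For $\gamma,\sigma>0$, \eqref{:11} is the Langevin dynamics of the one-component plasma. For $\gamma=\sigma=0$, it is the Hamiltonian dynamics of that system; see \cite{BH} for the physics.

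Without inertia, \eqref{:11} becomes a system of interacting Brownian motions. Lang \cite{Lang} solved such systems in equilibrium for short-range potentials, and Fritz \cite{Fr87} did so from explicit starting points. Long-range potentials were reached by Osada \cite{O12} through Dirichlet forms. Osada and Tanemura \cite{OT} approached strong solutions through tail $\sigma$-fields, and Osada and Osada \cite{OO} applied these ideas to Coulomb potentials in all dimensions $d\ge2$. These solutions are reversible, and they start from almost every configuration with respect to an equilibrium state. Explicit starting points are available for the one-dimensional Dyson model \cite{Tsai,AL}.

Kawamoto, Osada, and Tanemura \cite{KOT} gave criteria for the IFC condition of \cite{OT} that do not require symmetry. One of their aims was to reach dynamics that have no sector condition. Their non-symmetric example has a compactly supported interaction, and they leave the long-range case open. Equation \eqref{:11} is the basic non-symmetric dynamics of statistical mechanics. It lies outside their criteria, because its noise is degenerate or absent.

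For systems with inertia, the problem goes back to Lanford \cite{L68}, who solved Newton's equations on the line. Fritz and Dobrushin \cite{FD} treated the plane by means of a local energy, and Fritz \cite{Fr79} added noise. Dimension three was settled by Caglioti, Marchioro, and Pulvirenti \cite{CMP} for bounded, non-negative potentials of finite range. Cavallaro, Marchioro, and Spitoni \cite{CMS} extended this to bounded potentials with a sufficiently fast power decay. Equilibrium dynamics were constructed in \cite{MPP,PPT,CG}. All these works need a potential that is integrable at infinity. Coulomb forces were treated on the line, where the force between two charges is constant \cite{MP}. We know of no construction of \eqref{:11} for Coulomb forces at positive density in $\R^3$, even in equilibrium.

The purpose of this paper is to solve \eqref{:11} for all times, from every initial state in an explicit class. We call these states \emph{tame}. Roughly, a state is tame if its energy per unit volume is bounded on all scales larger than $\log|x|$ near $x$, and if its mean electric field and mean current decay on large scales. We prove that the solution is strong, remains tame, and is unique among tame solutions (Theorem \ref{t:1}). It is the limit of finite-dimensional systems, with a polynomial rate (Theorem \ref{t:2}). No invariant measure or absolute continuity is assumed.

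We now explain the proof. We cut off the force at a distance $N$ and prove bounds on the scale $\ell\asymp\log N$. The method of local energy \cite{FD} does not apply as it stands. Each dyadic shell between $\ell$ and $N$ can change the field at a point by an amount of order one, and the resulting loss of $\log N$ destroys the estimate. However, the field $b$ averaged on a scale $r\ge\ell$ satisfies, up to the cutoffs,
\begin{align}\label{:12}
\partial_t^2b+\gamma\,\partial_tb+\rho\,b=O(r^{-1/2}).
\end{align}
The reason is that all the nonlinear terms form the divergence of a stress tensor, which the local energy controls. Equation \eqref{:12} is the plasma oscillation. The computation behind it is classical in physics \cite{BH}, and the same stress tensor is central to mean-field limits for Coulomb flows \cite{Se}. Here we use it as an a priori estimate. It shows that the long-range part of the force is a bounded external field.

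The energy estimate then closes, provided that a ball of energy $W$ contains no particle much faster than $W^{1/3}$. Energy alone gives only $W^{1/2}$. The same gain is the key step of \cite{CMP}, and it is related to the method of Pfaffelmoser \cite{Pf} for the Vlasov--Poisson system. From these works we take the idea of averaging in time along a fast particle. We apply it to the energy of that particle, which gives a short proof that allows a Coulomb tail and noise.

Two things are not proved here. We do not treat point charges, because the bound on the speed uses the boundedness of $\Psi$, as it does in \cite{CMP}. We also do not prove that the Gibbs states of the plasma are supported on tame states.

The paper is organized as follows. Section \ref{s:2} defines the force, the tame states, and the finite-dimensional systems. Section \ref{s:3} states the main theorems. In Section \ref{s:4}, we derive \eqref{:12}, and in Section \ref{s:5}, we bound the local energy and the speed. Section \ref{s:6} proves the main theorems, and Section \ref{s:7} gives examples of tame states.

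\section{Preliminaries}\label{s:2}

\subsection{Truncated potentials and fields}\label{s:21}

Let $g(x)=1/(4\pi|x|)$. We make the following assumption throughout.

\smallskip\noindent
\Ass{A} $\Psi\in C^2(\R^3)$ is radial and strictly positive, and $\Psi=g$ outside some ball.
\smallskip

We denote by $B(x,r)$ the open ball, and we call the numbers $1,2,4,\ldots$ dyadic. Fix a radial probability density $\theta\in C_0^\infty(B(0,1))$. We set $\theta_r=r^{-3}\theta(\cdot/r)$ and $g_r=g-g*\theta_r$. By Newton's theorem, $0\le g_r\le g$ and $g_r=0$ outside $B(0,r)$. Moreover, $-\Delta g_r=\delta_0-\theta_r$.

Let $\chi=\theta_a$. Then $g*\chi*\chi\le\min\{g,C/a\}$, and $g*\chi*\chi=g$ outside $B(0,2a)$. Hence, we can fix $a$ so large that
\[
u:=\Psi-g*\chi*\chi\ge0 .
\]
The function $u$ has compact support. For $r\ge1$, we set $\Psi_r=u+g_r*\chi*\chi$. Then
\begin{align}\label{:21}
\Psi_r\ge0,\qquad |\nabla^k\Psi_r(y)|\le C(1+|y|)^{-1-k}\,1_{\{|y|\le r+C\}}\qquad(k=0,1,2).
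\end{align}
Outside a fixed ball, $\nabla\Psi_r$ is $\nabla\Psi$ multiplied by a smooth radial cutoff on the scale $r$.

For a locally finite configuration $\sss=\sum_j\delta_{s_j}$, we define the charge density, the truncated field, and the truncated force by
\begin{align}\label{:22}
n=\chi*\sss,\qquad E_r=-\nabla g_r*n,\qquad F_r=-\nabla\Psi_r*\sss=\chi*E_r-\nabla u*\sss .
\end{align}
Because $\nabla\Psi_r(0)=0$, a particle exerts no force on itself. The field $E_r$ is curl-free, and
\begin{align}\label{:23}
\dv E_r=n-\theta_r*n,\qquad E_{r'}-E_r=\theta_r*E_{r'}-\theta_{r'}*E_r .
\end{align}
If $E$ is curl-free and $G$ has compact support, then $\nabla\dv E=\Delta E$ gives
\begin{align}\label{:24}
\nabla^2G*E=\Delta G*E .
\end{align}
Taking $G=g_r$, we see that
\begin{align}\label{:25}
E_r=E-\theta_r*E\qquad\text{if $E$ is curl-free and }\dv E=n-\rho .
\end{align}

For $z\in\Z^3$, let $\square_z=z+[-\frac12,\frac12)^3$ and $k_z=\sss(\square_z)$. The field controls the number of particles as follows.

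\begin{lemma}\label{l:21}
Let $r\ge1$ and $B'=B(x,2r+2a)$. Assume that $\dv E=n-\bar n$ with $\bar n\le2\rho$ on $B'$. Then
\[
\sss(B(x,r))\le C\big(r^3+r^{1/2}\|E\|_{L^2(B')}\big).
\]
In particular, $k_z^2\le C+C\int_{B(z,2+2a)}|E|^2$ under this assumption with $(x,r)=(z,1)$.
\end{lemma}
\begin{proof}
Take $\varphi\in C_0^1(B')$ with $1_{B(x,r+a)}\le\varphi\le1$ and $|\nabla\varphi|\le C/r$. Then $\sss(B(x,r))\le\int\varphi n=\int\varphi\bar n-\int\nabla\varphi\cdot E$. The Schwarz inequality gives the claim.
\end{proof}

\subsection{Tame states}\label{s:22}

A state is a sequence $(s_j,v_j)_{j\in\N}$ in $\R^3\times\R^3$ such that $\sss=\sum_j\delta_{s_j}$ is locally finite. Its current is $J=\sum_jv_j\delta_{s_j}$. We set $L(x)=\log(e+|x|)$.

\begin{definition}\label{d:21}
Let $Q\ge1$ and $0<\alpha\le1$. A state is \emph{$(Q,\alpha)$-tame} if there exists a curl-free $C^1$ field $E$ with $\dv E=n-\rho$ such that the following hold.

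\smallskip\noindent
\Ass{T1} $|v_j|\le QL(s_j)$ for all $j$.

\smallskip\noindent
\Ass{T2} For all $x\in\R^3$ and $r\ge L(x)$,
\[
\int_{B(x,r)}|E|^2+\sum_{s_j\in B(x,r)}|v_j|^2\le Qr^3 .
\]
\Ass{T3} For all $x\in\R^3$ and all dyadic $r\ge L(x)$,
\[
|\theta_r*E(x)|+|\theta_r*J(x)|\le Q\,(L(x)/r)^\alpha .
\]
A state is \emph{tame} if it is $(Q,\alpha)$-tame for some $(Q,\alpha)$.
\end{definition}

For a tame state, \eqref{:25} and \Ass{T3} show that the force
\begin{align}\label{:26}
F(x,\sss):=\lim_{k\to\infty}F_{2^k}(x)
\end{align}
exists and satisfies $F-F_r=\chi*\theta_r*E$. We take \eqref{:26} as the meaning of the series in \eqref{:11}.

\subsection{The ISDE and its finite-dimensional approximations}\label{s:23}

We write $\XX_t=\sum_j\delta_{X^j_t}$. The ISDE with initial state $(s_j,v_j)_{j\in\N}$ is
\begin{align}\label{:27}
X^i_t=s_i+\int_0^tV^i_s\,ds,\qquad
V^i_t=v_i+\sigma B^i_t+\int_0^t\{F(X^i_s,\XX_s)-\gamma V^i_s\}\,ds\qquad(i\in\N).
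\end{align}

\begin{definition}\label{d:22}
Fix a path of $\mathbf B$. A family of continuous paths $(\mathbf X,\mathbf V)$ is a \emph{tame solution} if it satisfies \eqref{:27} and if, for each $T$, there exists $(Q,\alpha)$ such that the state at time $t$ is $(Q,\alpha)$-tame for all $t\le T$. A \emph{weak solution} is an adapted process, on a filtered space carrying the Brownian motion $\mathbf B$, that is a.s.\ a tame solution. The pair $(Q,\alpha)$ may be random. A weak solution is \emph{strong} if it is adapted to the completed filtration of $\mathbf B$.
\end{definition}

We next define the \emph{$N$-system} for each dyadic $N$. We cut off the force at distance $N$, and we slow the particles down gradually at distance $N^2$ from the origin. Let $m(x)=\min\{1,(2-|x|/N^2)_+\}$ and $m_j=m(s_j)$. If $m_j=0$, we set $X^j_t=s_j$ and $Y^j_t=0$. The remaining particles, which are finite in number, are said to be \emph{moving}. They start at $(X^j_0,Y^j_0)=(s_j,v_j)$ and solve
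\begin{align}\label{:28}
dX^j_t=m_jY^j_t\,dt,\qquad dY^j_t=\sigma\,dB^j_t+\{m_jF_N(X^j_t,\XX_t)-\gamma Y^j_t\}\,dt .
\end{align}
The velocity is $V^j=m_jY^j$. If the initial state is tame, the coefficients of \eqref{:28} are locally Lipschitz and have at most linear growth. Hence, \eqref{:28} has a unique global strong solution. We denote the positions and velocities by $(X^{N,j},V^{N,j})$ when $N$ must be displayed.

\section{Main theorems}\label{s:3}

Let $\rho>0$ and $\gamma,\sigma\ge0$, and assume \Ass{A}.

\begin{theorem}\label{t:1}
For every tame initial state, the following hold.

\noindent\thetag{1} ISDE \eqref{:27} has a strong solution on $[0,\infty)$. In particular, the state remains tame for all times.

\noindent\thetag{2} For almost every path of $\mathbf B$, this is the only tame solution. Hence, pathwise uniqueness and uniqueness in law hold for weak solutions.
\end{theorem}

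\begin{theorem}\label{t:2}
Let the initial state be $(Q,\alpha)$-tame, and let $(\mathbf X,\mathbf V)$ be the solution in Theorem \ref{t:1}. Then, for each $T$, a.s.\ for all sufficiently large dyadic $N$,
\[
\sup_{t\le T}\ \max_{|s_j|\le N}\big\{|X^{N,j}_t-X^j_t|+|V^{N,j}_t-V^j_t|\big\}\le N^{-\alpha/7}.
\]
\end{theorem}

The map $v_j\mapsto-v_j$ preserves tameness. Therefore, Theorem \ref{t:1} with $\gamma=\sigma=0$ yields the following.

\begin{corollary}\label{c:1}
Newton's equations of the three-dimensional one-component plasma define a one-parameter group of transformations of the set of tame states.
\end{corollary}

\begin{remark}\label{r:31}
Condition \Ass{T3} fixes the frame in which the mean current vanishes. The force \eqref{:26} is translation covariant. Hence, adding a common velocity $ce^{-\gamma t}$ to all the particles gives the solution for a tame state with a constant drift $c$.
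\end{remark}

\section{The long-range part of the force}\label{s:4}

In Sections \ref{s:4} and \ref{s:5}, we fix a $(Q,\alpha)$-tame initial state and $T\ge1$, and we study the $N$-system. Let $\ell$ be the least dyadic number with $\ell\ge L(6N^2)$. Thus, $\ell\asymp\log N$, and \Ass{T2}--\Ass{T3} apply whenever $|x|\le6N^2$ and $r\ge\ell$.

The constants $C$, and those implicit in $\ls$, depend only on $\Psi,\theta,\rho,\gamma,\sigma,Q,\alpha,T$. We shall choose three further parameters $Q_*,\Lambda,\lambda\ge1$. The constants $C_*$ may also depend on these. We always take $N$ sufficiently large, depending on all these quantities. The quantities $n$, $E_r$, $F_r$, $k_z$, and $J$ refer to the state at time $t$, and we write $F^j=F_N(X^j_t,\XX_t)$.

\subsection{The local energy and a stopping time}\label{s:41}

Fix $w\in C_0^1(B(0,2))$ with $1_{B(0,1)}\le w\le1$, and let $w_{x,R}=w((\cdot-x)/R)$. The local energy is
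\[
W_{x,R}(t)=\frac12\sum_jw_{x,R}(X^j_t)\Big\{|Y^j_t|^2+\sum_{k\ne j}u(X^j_t-X^k_t)\Big\}+\frac12\int w_{x,R}|E_N|^2 .
\]
All its terms are non-negative. At time zero, $E_N=E-\theta_N*E$. Hence, tameness and Lemma \ref{l:21} give
\begin{align}\label{:41}
W_{x,R}(0)\ls R^3\qquad(|x|\le5N^2,\ \ell\le R\le N).
\end{align}
We set $R(t)=\ell e^{\lambda t}$ and
\[
\tau=T\wedge\inf\Big\{t\ge0;\ \sup_{|x|\le4N^2}W_{x,R(t)}(t)\ge Q_*R(t)^3\ \text{ or }\ \max_j|V^j_t|\ge\Lambda R(t)\Big\}.
\]
We take $Q_*$ larger than the constant in \eqref{:41}, and $\Lambda\ge4Q$. Then $\tau>0$. Our goal is the following.

\begin{proposition}\label{p:41}
There exist $Q_*,\Lambda,\lambda$ such that, for all large $N$, with probability at least $1-N^{-1}$, we have $\tau=T$ and the estimates of Lemma \ref{l:43} hold.
\end{proposition}

We collect some bounds that hold for $t\le\tau$. Clearly, $|X^j_t-s_j|\le C_*\ell$. Hence, each ball of radius $3N$ centered in $B(0,5N^2)$ contains at most $CN^3$ particles. At time zero, $\theta_N*n-\rho=\dv(\theta_N*E)$ is of order $1/N$. We also have $\theta_N*E_r=-\nabla\theta_N*g_r*n$ and $\int g_r\ls r^2$. Therefore, on $B(0,5N^2)$,
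\begin{align}\label{:42}
|\theta_N*n-\rho|\le C_*\ell/N,\qquad|\theta_N*E_r|\ls r^2/N\quad(1\le r\le N).
\end{align}
In particular, Lemma \ref{l:21} applies to $E_N$. We set
\[
e_z=1+k_z^2+\int_{\square_z}|E_N|^2+\sum_{X^j_t\in\square_z}|Y^j_t|^2 .
\]
Covering by balls of radius $R(t)$ and using Lemma \ref{l:21}, we obtain
\begin{align}\label{:43}
\sum_{z\in B(x,r)}e_z\ls Q_*\,(r\vee R(t))^3\qquad(|x|\le\tfrac72N^2,\ r\le4N).
\end{align}
From \eqref{:22}, we have
\begin{align}\label{:44}
|F^j|^2\ls\sum_{|z-X^j_t|\le C}e_z .
\end{align}

If a continuous martingale $M$ satisfies $M_0=0$ and $\langle M\rangle_T\le q$, then
\[
P\Big(\sup_{t\le T}|M_t|\ge K\sqrt{q\ell}\Big)\le2e^{-K^2\ell/2}.
\]
We apply this only to polynomially many martingales in $N$. Because $\ell\ge\log N$, we can choose $K$ so that the total exceptional probability in Sections \ref{s:4} and \ref{s:5} is less than $N^{-1}$. We work outside these exceptional events. In particular,
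\begin{align}\label{:45}
\sup_{t\le T}|B^j_t|\ls\sqrt\ell\qquad\text{for all moving particles.}
\end{align}

\subsection{Plasma oscillation}\label{s:42}

The next lemma says that, on large scales, the density of force is $\rho$ times the field.

\begin{lemma}\label{l:42}
Let $t\le\tau$, $|x|\le3N^2$, and $\ell\le r\le N$. Let $\varphi\in C^1_0(B(x,2N))$ satisfy $|\nabla^k\varphi(y)|\ls(r+|y-x|)^{-3-k}$ for $k=0,1$. Then
\begin{gather}
\Big|\sum_j\varphi(X^j_t)F^j-\rho\int\varphi E_N\Big|\le C_*r^{-1/2},\label{:46}\\
\sum_j|\nabla\varphi(X^j_t)||V^j_t|^2\le C_*r^{-1},\qquad\sum_j|\varphi(X^j_t)||F^j|\le C_*\ell .\label{:47}
\end{gather}
\end{lemma}
\begin{proof}
Let $S_p=\sum_{|z-x|\le3N}e_z(r+|z-x|)^{-p}$. By \eqref{:43} and $R(t)\le C_*r$, we have
\begin{align}\label{:48}
S_3\le C_*\ell,\qquad S_4\le C_*r^{-1},\qquad S_6\le C_*r^{-3}.
\end{align}
Together with \eqref{:44}, this gives \eqref{:47}.

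Because $\nabla u$ is odd, the contribution of $u$ to the sum in \eqref{:46} is
\[
-\frac12\sum_{j,k}\{\varphi(X^j_t)-\varphi(X^k_t)\}\nabla u(X^j_t-X^k_t)=O(S_4).
\]
The contribution of the field is
\[
\sum_j\varphi(X^j_t)\int\chi(y-X^j_t)E_N(y)\,dy=\int\varphi\,n\,E_N+O(S_4).
\]
We write $n=\rho+(\theta_N*n-\rho)+\dv E_N$. By \eqref{:42}, the second term contributes at most $C_*\ell S_3/N\le C_*r^{-1/2}$. Because $E_N$ is curl-free,
\[
(\dv E_N)E_N=\dv\big(E_N\otimes E_N-\tfrac12|E_N|^2I\big).
\]
Hence, after an integration by parts, the third term contributes $O(S_4)$.
\end{proof}

Let $b_r=E_N-E_r$. This is the part of the field that comes from scales between $r$ and $N$. It is essential that the constant in the next lemma does not depend on $Q_*,\Lambda,\lambda$.

\begin{lemma}\label{l:43}
For all $t\le\tau$ and all dyadic $r\in[\ell,N]$,
\begin{align}
|b_r(x)|+|\partial_tb_r(x)|&\ls(\ell/r)^{\alpha/2}&&\text{if }|x|\le4N^2,\label{:49}\\
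|\theta_r*J(x)|&\ls(\ell/r)^{\alpha/2}&&\text{if }|x|\le N\text{ and }r\le N^{1/4}.\label{:4a}
\end{align}
\end{lemma}
\begin{proof}
Let $\mathcal P=\nabla^2(g_N-g_r)*\chi$. This kernel is supported in $B(0,2N)$, and $|\nabla^k\mathcal P(y)|\ls(r+|y|)^{-3-k}$ for $k=0,1,2$. We have
\[
p(x,t):=\partial_tb_r(x)=\sum_j\mathcal P(x-X^j_t)V^j_t .
\]
Only particles with $|m_j-m(x)|\ls1/N$ contribute to this sum.

\emph{Step 1: time zero.} Let $|x|\le4N^2$. By \eqref{:25}, $b_r=\theta_r*E-\theta_N*E$. This is $O((\ell/r)^\alpha)$ by \Ass{T3}. By \Ass{T2} and Lemma \ref{l:21}, $\sum_{s_j\in B(y,r')}|v_j|\ls r'^3$ for $r'\ge\ell$ and $|y|\le6N^2$. Hence,
\[
p(x,0)=m(x)\,\mathcal P*J(x)+O(\ell/N).
\]
We write $\mathcal P$ as the sum of the kernels $\mathcal P_{r'}=\nabla^2(g_{2r'}-g_{r'})*\chi$ over dyadic $r'\in[r,N)$. Choose a dyadic $r''\in[\sqrt{\ell r'},2\sqrt{\ell r'})$. The kernel $\mathcal P_{r'}$ is supported in $B(0,Cr')$, its $L^1$ norm is at most $C$, and $|\mathcal P_{r'}-\mathcal P_{r'}*\theta_{r''}|\ls r''r'^{-4}$. Therefore,
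\begin{align}\label{:4b}
|\mathcal P_{r'}*J(x)|\ls|\mathcal P_{r'}*\theta_{r''}*J(x)|+r''/r'\ls(\ell/r')^{\alpha/2}.
\end{align}
Summing over $r'$, we obtain \eqref{:49} at $t=0$. If $|x|\ge3N^2$, then no moving particle comes within distance $2N$ of $x$ before $\tau$. Thus, \eqref{:49} holds there for all $t\le\tau$.

\emph{Step 2: the equation for $p$.} Let $|x|\le3N^2$. By \eqref{:28},
\[
dp=\Big\{\sum_jm_j^2\mathcal P(x-X^j_t)F^j-\gamma p-\sum_j(V^j_t\cdot\nabla\mathcal P)(x-X^j_t)V^j_t\Big\}dt+dM,
\]
where $M(x,t)=\sigma\sum_jm_j\int_0^t\mathcal P(x-X^j_s)\,dB^j_s$.

By \eqref{:48}, the quadratic variation of $M(x,\cdot\wedge\tau)$ is at most $C_*r^{-3}$. Hence, $|M|\le C_*\ell^{1/2}r^{-3/2}\le C_*/r$ for all $x\in N^{-1}\Z^3$ with $|x|\le3N^2$, all dyadic $r\in[\ell,N]$, and all $t\le\tau$. The paths $X^j$ are of class $C^1$, so we can integrate by parts in time. Using \eqref{:45}, we then see that $M$ is Lipschitz in $x$ with constant $C_*\ell^2$. Thus, $|M|\le C_*r^{-1/2}$ for all $|x|\le3N^2$.

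By \eqref{:47}, the third term of the drift is $O(C_*/r)$, and replacing $m_j^2$ by $m(x)^2$ in the first term costs $C_*\ell/N$. We apply \eqref{:46} to the entries of $\mathcal P(x-\cdot)$. By \eqref{:24},
\[
\mathcal P*E_N=-\chi*(\theta_r-\theta_N)*E_N=-\chi*(b_r-\theta_N*b_r).
\]
Collecting these, we obtain, for $t\le\tau$,
\begin{align}\label{:4c}
p(x,t)=p(x,0)-\int_0^t\big\{\gamma p+\rho\,m(x)^2\,\chi*(b_r-\theta_N*b_r)\big\}(x,s)\,ds+O(C_*r^{-1/2}).
\end{align}
This is the precise form of \eqref{:12}.

Because $m$ vanishes outside $B(0,2N^2)$, the right-hand side of \eqref{:4c} involves $b_r$ only on $B(0,3N^2)$. We apply Gronwall's lemma to $\sup_{|x|\le3N^2}(|b_r|+|p|)$, and we find that it is at most $C(\ell/r)^{\alpha/2}+C_*r^{-1/2}$. For large $N$, we have $C_*r^{-1/2}\le(\ell/r)^{\alpha/2}$. This proves \eqref{:49}.

\emph{Step 3: the current.} Let $|x|\le N$ and $r\le N^{1/4}$. Then $m_j=1$ for all the particles that contribute to $\theta_r*J(x)$. We repeat Step 2 with $\theta_r$ in place of $\mathcal P$. This gives
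\[
\theta_r*J(x)\Big|_0^t=\int_0^t\{\rho\,\theta_r*E_N-\gamma\,\theta_r*J\}(x,s)\,ds+O(C_*r^{-1/2}).
\]
By \eqref{:23}, \eqref{:42}, and \eqref{:49}, $\theta_r*E_N=b_r+\theta_N*E_r=O((\ell/r)^{\alpha/2})$. Hence, \eqref{:4a} follows from \Ass{T3} and Gronwall's lemma.
\end{proof}

\section{The local energy and the maximal speed}\label{s:5}

We show that neither of the two thresholds in the definition of $\tau$ is reached.

\subsection{The local energy}\label{s:51}

\begin{lemma}\label{l:51}
For all large $N$,
\[
\sup_{|x|\le4N^2}W_{x,R(\tau)}(\tau)\ls\Big(1+\frac{Q_*^{5/4}+\Lambda Q_*}{\lambda}\Big)R(\tau)^3 .
\]
\end{lemma}
\begin{proof}
Fix $x\in\Z^3$ with $|x|\le5N^2$ and a dyadic $R\in[\ell,8R(T)]$. We write $w=w_{x,R}$, $w_j=w(X^j_t)$, and $W=W_{x,R}$. If $|x|>3N^2$, then $W$ is constant up to time $\tau$, and \eqref{:41} applies. We therefore assume $|x|\le3N^2$. We estimate $dW$ at times $t\le\tau$ such that $R(t)\le R$.

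By Lemma \ref{l:21} and \eqref{:43}, for large $N$,
\begin{align}\label{:51}
\sum_jw_j\ls R^3+Q_*^{1/2}R^2\ls R^3 .
\end{align}
Let $H=\nabla^2g_\ell*\chi$. Then $|H(y)|\ls(1+|y|)^{-3}1_{\{|y|\le2\ell\}}$ and
\[
\partial_tE_N=\sum_jH(\cdot-X^j_t)V^j_t+\partial_tb_\ell .
\]
By \eqref{:24}, $H*E_N=-\chi*(E_N-\theta_\ell*E_N)$. The first part of this expression cancels the work $\sum_jw_jV^j\cdot\chi*E_N(X^j)$ done by the field. The friction has a negative sign. Hence, It\^o's formula gives
\[
dW\le(I_1+I_2+I_3)\,dt+\sigma\sum_{j:\,m_j>0}w_jY^j\cdot dB^j,
\]
where
\begin{align*}
I_1&=\sum_jw_jV^j\cdot(\chi*\theta_\ell*E_N)(X^j)+\int wE_N\cdot\partial_tb_\ell+\frac32\sigma^2\sum_jw_j,\\
I_2&=\frac12\sum_jV^j\cdot\nabla w(X^j)\Big\{|Y^j|^2+\sum_{k\ne j}u(X^j-X^k)\Big\}
+\frac12\sum_{j,k}(w_k-w_j)V^j\cdot\nabla u(X^j-X^k),\\
I_3&=\sum_jV^j\cdot\int\{w(y)-w_j\}H(y-X^j)E_N(y)\,dy .
\end{align*}

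By \eqref{:23}, $\theta_\ell*E_N=b_\ell+\theta_N*E_\ell$. By \eqref{:42} and \eqref{:49}, both this field and $\partial_tb_\ell$ are bounded by $C$. Using \eqref{:51} and $|V^j|\le|Y^j|$, we obtain $I_1\ls W+R^3$.

From $|V^j|\le\Lambda R(t)$, $|\nabla w|\ls1/R$, and \eqref{:43}, we obtain $I_2\ls\Lambda Q_*R(t)R^2$.

To estimate $I_3$, let $A_z=\sum_{X^j\in\square_z}|V^j|$ and $h(z)=(1+|z|)^{-2}1_{\{|z|\le3\ell\}}$. Then
\[
|I_3|\ls\frac1R\sum_{z\in B(x,5R)}\ \sum_{z'}A_z\,h(z-z')\,e_{z'}^{1/2}.
\]
We have $A_z\le k_z^{1/2}e_z^{1/2}\le e_z^{3/4}$ and $\sum_zh(z)^{4/3}\ls\ell^{1/3}$. Cover $B(x,5R)$ by at most $C(R/R(t))^3$ balls of radius $R(t)$. On each ball, we use Young's inequality with exponents $(\frac43,\frac43,2)$ and \eqref{:43}. The double sum over one ball is then at most
\[
C\ell^{1/4}\{Q_*R(t)^3\}^{5/4}\le CQ_*^{5/4}R(t)^4 .
\]
Hence, $|I_3|\ls Q_*^{5/4}R(t)R^2$.

The martingale, stopped at $\tau$, has quadratic variation at most $C_*R^3$. Therefore, it is bounded by $C_*(R^3\ell)^{1/2}\le R^3$, simultaneously for all the pairs $(x,R)$ under consideration. If $R\ge R(\tau)$, then $\int_0^\tau R(t)\,dt\le R/\lambda$. Gronwall's lemma and \eqref{:41} now give
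\[
W_{x,R}(\tau)\ls\{1+(Q_*^{5/4}+\Lambda Q_*)/\lambda\}R^3 .
\]
Finally, let $|x'|\le4N^2$. Take a nearest lattice point $x$ and a dyadic $R\in[4R(\tau),8R(\tau))$. Then $w_{x',R(\tau)}\le w_{x,R}$, and the claim follows.
\end{proof}

\subsection{The maximal speed}\label{s:52}

\begin{lemma}\label{l:52}
There exists $\varepsilon_0>0$, independent of $Q_*,\Lambda,\lambda$, with the following property. If $\varepsilon:=Q_*/\Lambda^3\le\varepsilon_0$, then $\max_j|V^j_\tau|<\Lambda R(\tau)$ for all large $N$.
\end{lemma}
\begin{proof}
Let $v=\Lambda R(\tau)$, so that $\ell\le v\le C_*\ell$. Suppose that $|V^i_\tau|=v$ for some $i$. By \Ass{T1}, $|V^i_0|\le v/4$. Hence, there exists $t_0<\tau$ such that $|V^i_{t_0}|=v/2$ and $|V^i_t|\ge v/2$ on $[t_0,\tau]$.

Up to time $\tau$, all speeds are at most $v$. By \eqref{:43} and \eqref{:44}, every moving particle satisfies
\begin{align}\label{:52}
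\sum_{z\in B(X^j_t,\ell)}e_z\ls\varepsilon v^3,\qquad|F^j|\ls\varepsilon^{1/2}v^{3/2}.
\end{align}
Let $Z^j_t=\sigma m_j\int_0^te^{-\gamma(t-s)}dB^j_s$ and $U^j=V^j-Z^j$. Then $|Z^j|\ls v^{1/2}$ by \eqref{:45}, and $\dot U^j=m_j^2F^j-\gamma U^j$. Thus, on a time interval of length at most $\Delta$, each velocity changes by at most
\begin{align}\label{:53}
C(\varepsilon^{1/2}v^{3/2}\Delta+v\Delta+v^{1/2}).
\end{align}

\emph{Step 1: the energy of the fast particle.} Let $d=v^{1/3}$ and
\[
h(t)=\frac12|U^i_t|^2+m_i^2\sum_{j\ne i}\Psi_d(X^i_t-X^j_t).
\]
By \eqref{:21}, \eqref{:52}, and the Schwarz inequality, the sum is $O(v^{3/2}d^{1/2})=o(v^2)$. Hence,
\begin{align}\label{:54}
h(\tau)-h(t_0)\ge\tfrac38v^2-o(v^2).
\end{align}
On the other hand,
\[
\dot h=m_i^2\Big\{V^i\cdot(F_N-F_d)(X^i)-Z^i\cdot F^i-\sum_{j\ne i}\nabla\Psi_d(X^i-X^j)\cdot V^j\Big\}-\gamma|U^i|^2 .
\]
By \eqref{:23}, $F_N-F_d=\chi*(\theta_d*E_N-\theta_N*E_d)$. By \eqref{:52} and \eqref{:42}, its size at $X^i$ is at most $C\varepsilon^{1/2}v^{3/2}d^{-3/2}+o(1)=C\varepsilon^{1/2}v+o(1)$. We also have $|Z^i\cdot F^i|\ls\varepsilon^{1/2}v^2$. Therefore,
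\begin{align}\label{:55}
\dot h\le C\varepsilon^{1/2}v^2+o(v^2)+CS(t),\qquad S(t)=\sum_{j\ne i}|V^j_t|\,\kappa(X^i_t-X^j_t),
\end{align}
where $\kappa(y)=(1+|y|)^{-2}1_{\{|y|\le2d\}}$.

\emph{Step 2: crossing a slower particle.} Let $I\subset[t_0,\tau]$ be an interval of length at most $v^{-1/2}$. Suppose that $|V^j|\le v/4$ at some time in $I$. If $\varepsilon_0$ is small, then by \eqref{:53} each velocity changes by at most $v/20$ on $I$. Let $\omega$ be the direction of $V^i$ at the start of $I$. Then $(V^i-V^j)\cdot\omega\ge v/10$ throughout $I$. Hence,
\begin{align}\label{:56}
\int_I\kappa(X^i_t-X^j_t)\,dt\ls1/v .
\end{align}

\emph{Step 3: the time integral of $S$.} We write $S=S_1+S_2+S_3$ according to whether the speed $|V^j_t|$ lies in $[0,v^{3/4}]$, $(v^{3/4},v/4]$, or $(v/4,v]$.

By \eqref{:52}, $S_3(t)\ls v^{-1}\sum_{|X^j_t-X^i_t|\le2d}|V^j_t|^2\ls\varepsilon v^2$ at each time.

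For $S_2$, we divide $[t_0,\tau]$ into at most $Cv^{3/4}$ intervals of length at most $v^{-3/4}$. Let $I$ be one of them, with left end $t_1$. If $\varepsilon_0$ is small, then by \eqref{:53} each velocity changes by at most $v^{3/4}/2$ on $I$. Suppose that $j$ contributes to $S_2$ at some time in $I$. Then
\[
|V^j_{t_1}|\ge v^{3/4}/2,\qquad\sup_I|V^j|\le2|V^j_{t_1}|,\qquad X^j_{t_1}\in B(X^i_{t_1},\ell/2).
\]
By \eqref{:56} and \eqref{:52}, with the sums taken over these $j$,
\[
\int_IS_2\,dt\ls\frac1v\sum_j|V^j_{t_1}|\ls v^{-7/4}\sum_j|V^j_{t_1}|^2\ls\varepsilon v^{5/4}.
\]
Thus, $\int_{t_0}^\tau S_2\,dt\ls\varepsilon v^2$.

For $S_1$, we divide $[t_0,\tau]$ into at most $Cv^{1/2}$ intervals of length at most $v^{-1/2}$. A particle that contributes on such an interval $I$ lies within distance $3v^{1/2}$ of $X^i$ at the start of $I$. By Lemma \ref{l:21} and \eqref{:52}, the number of these particles is at most $C(v^{3/2}+\varepsilon^{1/2}v^{7/4})$. By \eqref{:56}, each of them contributes at most $Cv^{-1/4}$ to $\int_IS_1\,dt$. Thus, $\int_{t_0}^\tau S_1\,dt\ls v^{7/4}+\varepsilon^{1/2}v^2$.

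Combining these bounds with \eqref{:55}, we obtain $h(\tau)-h(t_0)\le C\varepsilon^{1/2}v^2+o(v^2)$. This contradicts \eqref{:54} if $\varepsilon_0$ is small and $N$ is large.
\end{proof}

\noindent\emph{Proof of Proposition \ref{p:41}.}
We first choose $Q_*$ larger than the constant in \eqref{:41} and larger than twice the constant in Lemma \ref{l:51}. We next choose $\Lambda\ge4Q$ such that $Q_*/\Lambda^3\le\varepsilon_0$. Finally, we set $\lambda=Q_*^{5/4}+\Lambda Q_*$. By Lemmas \ref{l:51} and \ref{l:52}, both quantities in the definition of $\tau$ are strictly below their thresholds at time $\tau$. Because they are continuous in $t$, this implies $\tau=T$.
\qed

\section{Proofs of Theorems \ref{t:1} and \ref{t:2}}\label{s:6}

We begin with a deterministic stability estimate. The Lipschitz constant of the truncated force is of order $(\log N)^{3/2}$. Because the equation is of second order, this amplifies errors only by a factor $N^{o(1)}$.

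\begin{lemma}\label{l:61}
Let $K,\eta>0$, and fix a path of $\mathbf B$. Let $(\mathbf X,\mathbf V)$ and $(\hat{\mathbf X},\hat{\mathbf V})$ be families of continuous paths on $[0,T]$ with the same initial positions $(s_j)$. Assume that each of them satisfies the following for all $t\le T$.

\noindent\thetag{i} $|X^j_t-s_j|\le K\ell$ if $|s_j|\le2N^2$, and $|X^j_t|\ge\frac32N^2$ otherwise.

\noindent\thetag{ii} $\sum_{z\in B(x,\ell)}k_z^2\le K\ell^3$ for all $|x|\le2N^2$.

\noindent\thetag{iii} If $|s_i|\le N^2$, then \eqref{:27} holds with $F(X^i_s,\XX_s)$ replaced by $F_N(X^i_s,\XX_s)+f^i_s$, where $|f^i_s|\le KN^{-\eta}$.

\noindent Then, for all $N$ larger than a constant depending on $K,\eta,T,\gamma,\Psi,\theta$,
\[
\sup_{t\le T}\ \max_{|s_j|\le5N}\big\{|X^j_t-\hat X^j_t|+|V^j_t-\hat V^j_t|\big\}\le N^{-\eta/2}.
\]
\end{lemma}
\begin{proof}
In this proof, constants may depend on $K$. Let $k(y)=(1+|y|)^{-3}1_{\{|y|\le4N\}}$. By \eqref{:21},
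\[
|\nabla\Psi_N(y)-\nabla\Psi_N(y')|\ls|y-y'|\{k(y)+k(y')\}.
\]
Indeed, if $|y-y'|\le(1+|y|)/2$, we use the mean value theorem. Otherwise, we bound the two terms separately.

Let $|s_i|\le N^2$. Then
\begin{align}\label{:61}
\sum_jk(X^i_t-X^j_t)\ls\ell^{3/2}+\log N\ls\ell^{3/2},
\end{align}
and the same holds for $\hat{\mathbf X}$. Here, the particles within distance $\ell$ are handled by \thetag{ii} and the Schwarz inequality. For the others, we use the fact that each ball of radius $\ell$ contains at most $C\ell^3$ particles, which also follows from \thetag{ii}.

Let $D(t)=\max_{|s_j|\le N^2}e^{-|s_j|/N}|X^j_t-\hat X^j_t|$. By \thetag{i}, particle $i$ interacts only with particles $j$ such that $|s_j-s_i|\le2N$. For those with $|s_j|>N^2$, we have $e^{-|s_j|/N}|X^j_t-\hat X^j_t|\ls\ell e^{-N}$. Hence,
\[
e^{-|s_i|/N}|F_N(X^i_t,\XX_t)-F_N(\hat X^i_t,\hat\XX_t)|\ls\ell^{3/2}\{D(t)+\ell e^{-N}\}.
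\]
The noise cancels in the difference of the two equations. Therefore,
\[
e^{-|s_i|/N}|V^i_t-\hat V^i_t|\ls\int_0^t\{\ell^{3/2}D(s)+N^{-\eta}\}\,ds,
\]
and so $D(t)\ls\int_0^t(t-s)\{\ell^{3/2}D(s)+N^{-\eta}\}\,ds$. This gives $D(t)\ls N^{-\eta}\exp(C\ell^{3/4})$ for $t\le T$. Because $\ell\asymp\log N$, the claim follows.
\end{proof}

\noindent\emph{Proof of Theorems \ref{t:1} and \ref{t:2}.}
The $N$-systems do not depend on $T$, so it is enough to fix $T\in\N$. By the Borel--Cantelli lemma, a.s.\ the conclusions of Proposition \ref{p:41} hold for all dyadic $N\ge N_0$, where $N_0$ is random. We fix such a path of $\mathbf B$. From now on, constants may depend on $Q_*,\Lambda,\lambda$, and $N_0$, and we enlarge $N_0$ when necessary.

\emph{Convergence.} The $N$-system and the $2N$-system both satisfy \thetag{i} and \thetag{ii} of Lemma \ref{l:61}, by the bound on the speed and \eqref{:43}. The $N$-system satisfies \thetag{iii} with $f^i=0$. The $2N$-system satisfies it with $f^i=\chi*(E_{2N}-E_N)(X^i)$. By \eqref{:49} for the $2N$-system with $r=N$, we have $|f^i|\ls N^{-\alpha/3}$. We apply Lemma \ref{l:61} and sum over dyadic $N$. This gives continuous limits $(X^j,V^j)$ such that
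\begin{align}\label{:62}
\sup_{t\le T}\ \max_{|s_j|\le5N}\big\{|X^{N,j}_t-X^j_t|+|V^{N,j}_t-V^j_t|\big\}\le N^{-\alpha/7}\qquad(N\ge N_0).
\end{align}
The limits are adapted to the completed filtration of $\mathbf B$. Taking $N$ comparable to $N_0\vee|s_j|$, we see that
\begin{align}\label{:63}
|V^j_t|+|X^j_t-s_j|\ls L(s_j)\qquad(t\le T).
\end{align}
Hence, the limit is locally finite and satisfies \Ass{T1}. Moreover, $\theta_N*n\to\rho$ locally uniformly, as in \eqref{:42}.

\emph{The field of the limit.} Let $c=\alpha/8$, $|x|\le N$, and $t\le T$. Replace the $N$-system or the $2N$-system by the limit. By \eqref{:62} and the argument for \eqref{:61}, this changes $E_r(x)$, $F_r(x)$, and $\theta_r*J(x)$ by at most $N^{-c}$ for $1\le r\le2N$. Hence, \eqref{:49} shows that the limit satisfies $|E_{2N}-E_N|\ls N^{-c}$ on $B(0,N)$. Thus, $E=\lim_NE_N$ exists, and
\begin{align}\label{:64}
|E-E_N|\ls N^{-c}\qquad\text{on }B(0,N),\text{ for all }t\le T .
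\end{align}
By \eqref{:23}, $E$ is curl-free and $\dv E=n-\rho$. In particular, $E$ is smooth.

\emph{Tameness.} Let $x\in\R^3$ and $r\ge L(x)$. Let $N$ be the least dyadic number with $N\ge N_0\vee(2|x|+2r)^4$. Then $\ell\ls L(x)+\log r\ls r$. Therefore, \Ass{T2} follows from \eqref{:43}, \eqref{:62}, and \eqref{:64}.

Suppose that $r$ is dyadic and $r\ge\ell$. By \eqref{:25}, $\theta_r*E=(E-E_N)+(E_N-E_r)$. Hence, Lemma \ref{l:43} and \eqref{:64} give
\[
|\theta_r*E(x)|+|\theta_r*J(x)|\ls N^{-c}+\Big(\frac{L(x)+\log r}{r}\Big)^{\alpha/2}\ls\Big(\frac{L(x)}r\Big)^{\alpha/4}.
\]
If $r<\ell$, then $r\ls L(x)$, and the same bound follows from \Ass{T2} and Lemma \ref{l:21}. This proves \Ass{T3}, uniformly in $t\le T$.

\emph{The equation.} By \eqref{:61}, \eqref{:62}, and \eqref{:64}, the force on particle $i$ in the $N$-system converges to $F(X^i_t,\XX_t)$ uniformly on $[0,T]$. Hence, the limit satisfies \eqref{:27}. This proves Theorem \ref{t:1} \thetag{1}, and \eqref{:62} gives Theorem \ref{t:2}.

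\emph{Uniqueness.} Let $(\hat{\mathbf X},\hat{\mathbf V})$ be any tame solution for the same path of $\mathbf B$. Suppose that it is $(\hat Q,\hat\alpha)$-tame on $[0,T]$, with field $\hat E$. By \Ass{T1}, $|\hat X^j_t-s_j|\le KL(s_j)$ for some $K$ independent of $j$. This gives \thetag{i} of Lemma \ref{l:61} for large $N$. Condition \thetag{ii} follows from \Ass{T2} and Lemma \ref{l:21}. Condition \thetag{iii} holds with $f^i=\chi*\theta_N*\hat E(\hat X^i)$, and \Ass{T3} allows us to take $\eta=\hat\alpha/2$.

We compare $(\hat{\mathbf X},\hat{\mathbf V})$ with the $N$-system by Lemma \ref{l:61} and let $N\to\infty$. This gives $(\hat{\mathbf X},\hat{\mathbf V})=(\mathbf X,\mathbf V)$ on $[0,T]$. The exceptional null set does not depend on the solution. Thus, every weak solution is the same measurable function of its Brownian motion, which proves Theorem \ref{t:1} \thetag{2}.
\qed

\section{Examples}\label{s:7}

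We give examples of tame states. The following criterion is convenient. Suppose that $\theta_r*n\to\rho$ locally uniformly and that, for some $\alpha>0$, all $x$, and all dyadic $r\ge L(x)$,
\begin{align}\label{:71}
|E_{2r}(x)-E_r(x)|\le C(L(x)/r)^\alpha,\qquad\int_{B(x,r)}|E_r|^2\le Cr^3 .
\end{align}
Then $E=\lim_kE_{2^k}$ exists and solves $\dv E=n-\rho$. By \eqref{:25}, it satisfies the parts of \Ass{T2} and \Ass{T3} that concern the field.

\begin{example}[Periodic states with defects]\label{e:71}
Consider a periodic state with mean density $\rho$ and mean velocity zero. Let $E$ be the periodic curl-free solution of $\dv E=n-\rho$ with mean zero. Then $E$ is bounded, and $\theta_r*E$ and $\theta_r*J$ are $O(1/r)$. Hence, the state is tame. Adding, removing, or altering finitely many particles changes $E$ by $O((1+|x|)^{-2})$, so it preserves tameness. The resulting state need not be neutral.
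\end{example}

\begin{example}[Perturbed lattices]\label{e:72}
Let $\Gamma=\rho^{-1/3}\Z^3$ and $s_j=j+\xi_j$ for $j\in\Gamma$. Assume that $\sup_j|\xi_j|<\infty$ and that, for all $x$ and all dyadic $r\ge L(x)$,
\begin{align}\label{:72}
\Big|\sum_j\theta_r(x-j)\xi_j\Big|\le C(L(x)/r)^\alpha .
\end{align}
Let $\pi=\sum_j\xi_j\int_0^1\chi(\cdot-j-t\xi_j)\,dt$. This is a bounded vector field, and $E_r$ differs from the truncated field of $\Gamma$ by $\nabla^2g_r*\pi$. The kernel $\nabla^2g_r$ is supported in $B(0,r)$, and its Fourier transform is bounded by $2$. This gives the second bound in \eqref{:71}. The first follows, with a smaller $\alpha$, from \eqref{:72} and the argument for \eqref{:4b}. Hence, the state is tame whenever the velocities satisfy their part of \Ass{T1}--\Ass{T3}.

In particular, let the $\xi_j$ be independent, centered, and uniformly bounded. Let the $v_j$ be i.i.d.\ centered Gaussian vectors, independent of the $\xi_j$. Then these conditions hold a.s., by the Hoeffding and Bernstein inequalities and the Borel--Cantelli lemma.
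\end{example}

\begin{example}[The ideal gas]\label{e:73}
Let $\sss$ be the Poisson random point field of intensity $\rho$, with independent centered Gaussian velocities of a common variance. Then the state is a.s.\ tame.

Indeed, $E_{2r}(x)-E_r(x)$ is a centered Poisson integral whose integrand is $O(r^{-2})$ and is supported in a ball of radius $Cr$. By Bernstein's inequality and the Borel--Cantelli lemma on a sufficiently fine net, it is a.s.\ $O(\{(L(x)+\log r)/r\}^{1/2})$ for $r\ge L(x)$. This gives the first bound in \eqref{:71}. The convergence $\theta_r*n\to\rho$ and the conditions on the velocities follow in the same way.

For the second bound, we use the concentration inequality of Reynaud-Bouret \cite{RB}. It states the following. Let $Z$ be the supremum of countably many centered Poisson integrals, with integrands bounded by $b$ and variances at most $q$. Then, for an absolute constant $C$ and all $y>0$,
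\[
P\big(Z\ge2\,\mathbb E[Z]+C\sqrt{qy}+Cby\big)\le e^{-y}.
\]
We apply this to $Z=\|E_r\|_{L^2(B(x,r))}$, written as a supremum by duality. Because $\|\nabla g_r*\chi\|_{L^2}\le C$ and $\|\nabla g_r*\chi\|_{L^1}\le Cr$, we have $b\le C$, $q\le Cr^2$, and $\mathbb E[Z]\le Cr^{3/2}$. Taking $y=10r$, we obtain $Z\le Cr^{3/2}$ with probability at least $1-e^{-10r}$. This error is summable over $x\in\Z^3$ and dyadic $r\ge L(x)$, which proves \eqref{:71}.
\end{example}

\end{document}
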